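# A short proof of Chen's theorem on the orbit configuration space of the standard action

Claude

*Autonomous unpublished manuscript*

**Abstract.** Junda Chen computed the integral cohomology ring of the orbit configuration space of the standard action of $\mathbb Z_k^m$ on $\mathbb C^m$, for $m\ge 2$. We give a short proof of his theorem. The ring embeds in the cohomology of the locus where all coordinates are nonzero, and there its product formula reduces to multiplying Arnold classes and logarithmic 1-forms.

## 1. Introduction

Fix integers $k,n\ge1$ and $m\ge2$. Identify $\mathbb Z_k$ with the group of $k$-th roots of unity, and let $G=\mathbb Z_k^m$ act coordinatewise on $\mathbb C^m$. The orbit configuration space is
$$X=F_G(\mathbb C^m,n)=\{(x_1,\dots,x_n)\in(\mathbb C^m)^n : Gx_i\ne Gx_j\text{ for }i\ne j\}.$$
All homology and cohomology has integer coefficients.

**Previous results.** Orbit configuration spaces were introduced by Xicoténcatl [X]. For free actions they are iterated fibre bundles, like ordinary configuration spaces [FN]. Actions that are free outside a finite set are studied in [BG]. For $k\geq2$, the standard action is of neither kind.

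Chen [Ch, Theorem 1.1] determined the ring $H^*(X)$, and his is the only proof I know of. It starts from the Goresky–MacPherson formula [GM] and the de Longueville–Schultz product theorem [LS] for subspace arrangements. To evaluate them, it develops a spectral sequence for fibrations of posets and a theory of cellular forms and their morphisms.

**What is new.** We prove Chen's theorem in full, including its version for graphs, without any of these tools. Let $U\subset X$ be the open set where all coordinates are nonzero. The proof has three steps.

1. The action on $(\mathbb C^*)^m$ is free, so Arnold's classical argument computes $H^*(U)$. Chen's answer appears in it as an explicit direct summand $R$.
2. A divided-difference operator shows that every class in $R$ extends to $X$.
3. The group $H^*(X)$ can be generated by $\operatorname{rank}R$ elements.

It follows that restriction maps $H^*(X)$ isomorphically onto $R$. This embedding, which gives an explicit formula for every class, also appears to be new.

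The result of step 1 is not new: $U$ is the complement of an abelian arrangement, and such rings are computed in [BPP] and [BR]. We prove what we need directly. The operator in step 2 is modelled on those of [BGG] and [D]. Step 3 is the usual deletion–restriction count.

**What we quote.** We use textbook topology, including the Leray–Hirsch theorem [H, Theorem 4D.1] and Borel–Moore homology [F, §19.1]. We also use the Fadell–Neuwirth theorem [FN]: for a connected manifold $M$, the projection $\operatorname{Conf}_{d+1}(M)\to\operatorname{Conf}_d(M)$ is a fibre bundle. The only other inputs are the classical facts (A1) and (A2) below.

## 2. The theorem

### The Orlik–Solomon algebra

A partition $I$ of $[n]$ has rank $r(I)=n-|I|$. A set $T$ of edges on $[n]$ determines the partition $I(T)$ into connected components.

The Orlik–Solomon algebra $A$ of the partition lattice is the exterior algebra on generators $e_{ij}=e_{ji}$, modulo the relations
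$$e_{ij}e_{jl}+e_{jl}e_{li}+e_{li}e_{ij}=0.$$
Write $e_T$ for the monomial of an edge set $T$, and $A_I$ for the span of the $e_T$ with $I(T)=I$. Given a total order on the edges, call $T$ *nbc* if no edge has its ends joined by a path of larger edges belonging to $T$.

**(A1)** [OT, Chapter 3]. We have $A=\bigoplus_I A_I$, and $e_T\neq0$ exactly when $T$ is a forest. For any order, the $e_T$ with $T$ nbc and $I(T)=I$ form a basis of $A_I$. Their number is $|\mu(\hat0,I)|$, where $\mu$ is the Möbius function. For the lexicographic order, the nbc sets are the *increasing forests*: those in which each vertex has at most one smaller neighbour.

**(A2)** [A], [Co]. Fix a generator $\omega$ of $H^{2m-1}(\mathbb C^m\setminus0)$. Sending $e_{ij}$ to the pullback of $\omega$ by $x_i-x_j$ defines a ring homomorphism $A\to H^*(\operatorname{Conf}_n(\mathbb C^m))$.

In an increasing forest, the vertices with no smaller neighbour are exactly the minima of the components.

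### Partial colourings

We recall the notation of [Ch]. A *colouring* of a block $p$ is a function $p\to\mathbb Z_k$ up to a constant factor. The set $C(p)$ of colourings has $k^{|p|-1}$ elements.

An element $\theta\in L_k^m$ consists of a partition $I=\pi(\theta)$ and a matrix of entries $\theta_{p,t}\in C(p)\sqcup\{?\}$. Here $p$ runs over the non-singleton blocks of $I$, and $t\in[m]$. Let $\operatorname{Ud}(\theta)$ be the set of positions $(p,t)$ holding "$?$", and put
$$r_b(\theta)=r(I),\qquad r_f(\theta)=|\operatorname{Ud}(\theta)|.$$
Order positions lexicographically by $(\min p,t)$.

A *completion* of $\theta$ replaces each "$?$" by a colouring. Let $\operatorname{Cp}(\theta)$ be the free abelian group on the completions. Its subgroup $\operatorname{BCp}(\theta)$ consists of the sums whose coefficients add up to zero whenever one position of $\operatorname{Ud}(\theta)$ varies and all the others are fixed.

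Let $B(p)\subset\mathbb Z[C(p)]$ be the subgroup with coefficient sum zero. Since $\mathbb Z[C(p)]\cong B(p)\oplus\mathbb Z$,
$$\operatorname{BCp}(\theta)=\bigotimes_{(p,t)\in\operatorname{Ud}(\theta)}B(p),\quad\text{a direct summand of }\operatorname{Cp}(\theta).\tag{1}$$

View $W=G^n$ as the group of $n\times m$ matrices of $k$-th roots of unity. Let $W_I$ be the subgroup where $g_i=g_j$ whenever $i,j$ lie in one block of $I$. The matrices over $I$ with no "$?$" are then the elements of $C_I=W/W_I$.

Call $I,J$ *independent* if $r(I\vee J)=r(I)+r(J)$. We always have $W_I\cap W_J=W_{I\vee J}$ and $|W_I|=|G|^{n-r(I)}$, so independence gives $W_IW_J=W$. In that case any two cosets $\eta\in C_I$ and $\nu\in C_J$ meet in a coset
$$\eta\vee\nu:=\eta\cap\nu\in C_{I\vee J}.$$

Now let $\theta,\psi$ lie over independent partitions $I,J$. Define
$$\kappa:\operatorname{Ud}(\theta)\sqcup\operatorname{Ud}(\psi)\to(I\vee J)\times[m]$$
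by replacing each block with the block of $I\vee J$ that contains it. The join $\theta\vee\psi$ is obtained from $\eta\vee\nu$, for any completions $\eta$ of $\theta$ and $\nu$ of $\psi$, by writing "$?$" on the image of $\kappa$. The other entries do not depend on the completions.

Call $\theta,\psi$ *independent* if $I,J$ are independent and $r_f(\theta\vee\psi)=r_f(\theta)+r_f(\psi)$. The second condition says that $\kappa$ is injective. In this case $|\theta,\psi|$ is the permutation that sorts the image under $\kappa$ of the list $\operatorname{Ud}(\theta)$ followed by the list $\operatorname{Ud}(\psi)$. These are the definitions of [Ch, §§5.1, 5.5]. Joins over dependent partitions will not be needed.

**Theorem** (Chen). *There is a decomposition*
$$H^*(X)=\bigoplus_{\theta\in L_k^m}H_\theta,\qquad H_\theta\cong A_{\pi(\theta)}\otimes\operatorname{BCp}(\theta).$$
*The group $H_\theta$ lies in degree $(2m-1)r_b(\theta)+r_f(\theta)$ and is free of rank*
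$$|\mu(\hat0,\pi(\theta))|\prod_{(p,t)\in\operatorname{Ud}(\theta)}(k^{|p|-1}-1).$$
*Let $u=a\otimes\sum c_\eta\eta\in H_\theta$ and $v=b\otimes\sum d_\nu\nu\in H_\psi$. If $\theta,\psi$ are not independent, then $uv=0$. If they are independent, then $uv\in H_{\theta\vee\psi}$ and*
$$uv=(-1)^{r_f(\theta)r_b(\psi)}\operatorname{sgn}|\theta,\psi|\;ab\otimes\sum_{\eta,\nu}c_\eta d_\nu\,(\eta\vee\nu).\tag{2}$$

**Remark on the sign.** The factor $(-1)^{r_f(\theta)r_b(\psi)}$ is the Koszul sign of the tensor product. It is not printed in [Ch], but it is necessary.

To see this, take $k\ge2$ and $n=3$. Let $\theta$ lie over $12|3$ with exactly one "$?$", and let $\psi$ lie over $1|23$ with none. Without the factor, (2) would give $uv=-vu\ne0$ for nonzero $u,v$. But $u$ has even degree $2m$, so $uv=vu$, and the cohomology is torsion-free.

## 3. The free locus

Write points as matrices $x=(x_{it})$, on which $W$ acts entrywise. For $g\in W$ and $a\in A$, let $a^g\in H^*(X)$ be the pullback of $a$ by
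$$X\to\operatorname{Conf}_n(\mathbb C^m),\qquad x\mapsto gx.$$
Then $(ab)^g=a^gb^g$, and $h^*(a^g)=a^{hg}$ for $h\in W$.

The class $e_{ij}^g$ is the pullback of $\omega$ by $g_ix_i-g_jx_j$. Rotations preserve $\omega$, so this class depends only on $g_i/g_j$. Hence, for $a\in A_I$, the class $a^g$ depends only on the coset $\eta=gW_I\in C_I$. We denote it, and its restriction to $U$, by $a^\eta$.

Let $\lambda_{it}\in H^1(U)$ be the pullback by $x_{it}$ of the standard generator of $H^1(\mathbb C^*)$. These classes are $W$-invariant and have square zero. For a block $p$, put $\lambda_{p,t}=\lambda_{\min p,\,t}$. For $S\subset I\times[m]$, let $\lambda_S$ be the ordered product of the $\lambda_{p,t}$ with $(p,t)\in S$.

**Lemma 1.** *Let $a\in A_I$, $b\in A_J$, $\eta\in C_I$ and $\nu\in C_J$. The following hold in $H^*(U)$.*

*(a) If $i,j$ lie in one block of $I$, then $a^\eta\lambda_{it}=a^\eta\lambda_{jt}$.*

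*(b) If $I,J$ are independent, then $a^\eta b^\nu=(ab)^{\eta\vee\nu}$. Otherwise $a^\eta b^\nu=0$.*

*Proof.* If $i\ne j$ lie in one block of $I$, then $a$ is divisible by $e_{ij}$. Indeed, by symmetry we may take $\{i,j\}=\{1,2\}$, and an increasing forest that connects $1$ and $2$ contains the edge $12$.

For $g\in W$ and $t\in[m]$, put $z_g=g_{it}x_{it}/(g_{jt}x_{jt})$. On the open set $\{z_g\ne1\}\subset U$, the map $g_ix_i-g_jx_j$ lands in $\{y\in\mathbb C^m:y_t\ne0\}\simeq S^1$. Since $2m-1>1$,
$$e_{ij}^g\text{ vanishes on }\{z_g\ne1\}.\tag{3}$$
Recall that if two classes vanish respectively on two open sets that cover a space, then their product is zero.

(a) The class $\lambda_{it}-\lambda_{jt}$ is the pullback by $z_g$ of the generator of $H^1(\mathbb C^*)$. It therefore vanishes on $\{z_g\notin\mathbb R_{<0}\}$. Together with (3), this gives $e_{ij}^g(\lambda_{it}-\lambda_{jt})=0$, and (a) follows by divisibility.

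(b) If $I,J$ are independent, choose $g\in\eta\cap\nu$ and use $a^gb^g=(ab)^g$.

For the dependent case, note first that $e_{ij}^ge_{ij}^h=0$ for all $g,h\in W$. If $g_i/g_j=h_i/h_j$, this follows from $e_{ij}^2=0$. Otherwise the two ratios differ in some coordinate $t$. Then $\{z_g\ne1\}$ and $\{z_h\ne1\}$ cover $U$, and (3) applies. By divisibility,
$$a^\eta e_{ij}^h=0\quad\text{if }i,j\text{ lie in one block of }I.\tag{4}$$

We may assume that $b$ is a forest monomial. Multiply $a^\eta$ by the factors of $b^\nu$ one at a time. As long as each new edge joins two different blocks of the current partition, the independent case keeps the product in the form $c^\xi$. Since $I,J$ are dependent, some edge lies inside a current block. At that point (4) gives zero. ∎

**Lemma 2.** *The group $H^*(U)$ is free. A basis is given by the classes $e_T^\eta\lambda_S$, where $T$ is an increasing forest, $\eta\in C_{I(T)}$ and $S\subset I(T)\times[m]$.*

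*Proof.* Put $K=(\mathbb C^*)^m$ and $U_j=F_G(K,j)$, so that $U=U_n$. Since $G$ acts freely on $K$, listing the points of the orbits defines a map $U_{j-1}\to\operatorname{Conf}_{(j-1)|G|}(K)$. The projection $U_j\to U_{j-1}$ is the pullback of the Fadell–Neuwirth bundle along this map. Its fibre is $K\setminus P$, where $P=\{\gamma x_i:i<j,\ \gamma\in G\}$.

The group $H^*(K,K\setminus P)$ is $\mathbb Z^P$, concentrated in degree $2m$. Also $H^q(K)=0$ for $q\ge2m-1$, because $m\geq2$. Hence $H^*(K\setminus P)$ is the sum of $H^*(K)$ and a copy of $\mathbb Z^P$ in degree $2m-1$, which is detected on small spheres around the punctures. The following classes therefore restrict to a basis on every fibre:

- the products $\prod_{t\in Q}\lambda_{jt}$, for $Q\subset[m]$;
- the classes $e_{ij}^g$, one for each $i<j$ and each value of $g_i/g_j\in G$.

By Leray–Hirsch and induction, we get a basis of $H^*(U)$ by choosing one such class for each $j$ and multiplying.

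The choices of the second kind form an increasing forest $T$ with edges labelled by $G$. Such labellings correspond bijectively to cosets $\eta\in C_{I(T)}$. The choices of the first kind occur at the minima of the blocks, and they specify $S$. Up to signs, this is the stated basis. ∎

## 4. Extending and counting

Let $\rho:H^*(X)\to H^*(U)$ be restriction. Let $h_{it}\in W$ multiply the entry $x_{it}$ by a fixed generator of $\mathbb Z_k$ and leave the other entries unchanged.

**Lemma 3.** *If $u\in\operatorname{im}\rho$, then $(u-h_{it}^*u)\lambda_{it}\in\operatorname{im}\rho$.*

*Proof.* Write $u=\rho(\xi)$, and let $D=X\cap\{x_{it}=0\}$. Since $h_{it}$ fixes $D$ pointwise, $\xi-h_{it}^*\xi$ vanishes on $D$. It therefore vanishes on a tubular neighbourhood $O$ of this closed submanifold.

The class $\lambda_{it}$ is defined on all of $X\setminus D$. The product $(\xi-h_{it}^*\xi)\lambda_{it}$ on $X\setminus D$ and the zero class on $O$ agree on $O\setminus D$. By Mayer–Vietoris, they come from a class on $X$. ∎

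**Lemma 4.** *The abelian group $H^*(X)$ can be generated by*
$$N=\sum_I\operatorname{rank}(A_I)\prod_{p\in I}\bigl(2k^{|p|-1}-1\bigr)^m$$
*elements.*

*Proof.* For a complex variety $V$, let $\beta(V)$ be the least number of generators of its total Borel–Moore homology. This is the reduced homology of the one-point compactification of $V$. By Poincaré duality, we must show that $\beta(X)\le N$.

For a closed subvariety $Z\subset V$, the long exact sequence gives
$$\beta(V\setminus Z)\le\beta(V)+\beta(Z).\tag{5}$$
Here we use that a subgroup of an abelian group with $d$ generators can itself be generated by $d$ elements.

For an edge set $T$, put
$$Z_T=\{x\in(\mathbb C^m)^n: Gx_i=Gx_j\text{ for all }ij\in T\}=\prod_{p\in I(T)}Y_p^{\,m},$$
where $Y_p=\{y\in\mathbb C^p:\text{all }y_i^k\text{ are equal}\}$.

The variety $Y_p$ is a union of $c=k^{|p|-1}$ lines through the origin. Its one-point compactification consists of $c$ two-spheres glued at $0$ and at $\infty$. This has reduced homology $\mathbb Z^c$ in degree two and $\mathbb Z^{c-1}$ in degree one. By the Künneth formula,
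$$\beta(Z_T)=\prod_{p\in I(T)}\bigl(2k^{|p|-1}-1\bigr)^m.\tag{6}$$

Order all the edges as $\epsilon_1<\dots<\epsilon_q$. For $T\subset\{\epsilon_{s+1},\dots,\epsilon_q\}$, put
$$V(s,T)=Z_T\setminus(Z_{\epsilon_1}\cup\dots\cup Z_{\epsilon_s}).$$
If a path in $T$ joins the ends of $\epsilon_s$, then $V(s,T)$ is empty. Otherwise we use (5) in the form
$$\beta(V(s,T))\le\beta(V(s-1,T))+\beta(V(s-1,T\cup\{\epsilon_s\})).$$
Start from $X=V(q,\emptyset)$ and apply these two rules for $s=q,\dots,1$. The sets $T$ that survive are, by definition, the nbc sets. Thus $\beta(X)\le\sum_{T\text{ nbc}}\beta(Z_T)$, and this sum equals $N$ by (6) and (A1). ∎

## 5. Proof of the theorem

For $\theta\in L_k^m$, put $\lambda_\theta=\lambda_{\operatorname{Ud}(\theta)}$ and define
$$\Phi_\theta:A_{\pi(\theta)}\otimes\operatorname{Cp}(\theta)\to H^*(U),\qquad a\otimes\eta\mapsto a^\eta\lambda_\theta.$$
Let $R_\theta$ be the image of $A_{\pi(\theta)}\otimes\operatorname{BCp}(\theta)$, and let $R=\sum_\theta R_\theta$.

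**$R$ is a direct summand of rank $N$.** An element $\theta$ is determined by $\pi(\theta)$, $\operatorname{Ud}(\theta)$ and any one completion. By Lemma 2, the maps $\Phi_\theta$ are therefore injective, and their images are spanned by disjoint parts of a basis of $H^*(U)$.

By (1), $R=\bigoplus_\theta R_\theta$ is a direct summand of $H^*(U)$, and $R_\theta$ has the degree and rank stated for $H_\theta$. In the total rank, each position $(p,t)$ contributes $1$ for each of its $k^{|p|-1}$ colourings, and $k^{|p|-1}-1$ for "$?$". Hence $\operatorname{rank}R=N$.

**$R$ is contained in $\operatorname{im}\rho$.** Any two colourings of $p$ are connected by a sequence of moves, each multiplying the colour of one vertex by the chosen generator of $\mathbb Z_k$. So $B(p)$ is spanned by the differences across single moves. By (1), $\operatorname{BCp}(\theta)$ is spanned by the elements
$$w=\Bigl(\prod_{(p,t)\in\operatorname{Ud}(\theta)}(1-h_{i(p,t),\,t})\Bigr)\eta,$$
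where $\eta$ is a completion of $\theta$ and each $i(p,t)$ is a vertex of $p$.

Start with $a^\eta\in\operatorname{im}\rho$ and apply Lemma 3 at the entries $(i(p,t),t)$, in the order of $\operatorname{Ud}(\theta)$. The classes $\lambda_{it}$ are $W$-invariant, and Lemma 1(a) lets us replace each $\lambda_{i(p,t),t}$ by $\lambda_{p,t}$. The result is $\Phi_\theta(a\otimes w)$, which therefore lies in $\operatorname{im}\rho$.

**$\rho$ is an isomorphism onto $R$.** Choose an additive projection $\sigma:H^*(U)\to R$. Then $\sigma\rho$ maps $H^*(X)$ onto $R\cong\mathbb Z^N$. By Lemma 4, its source is a quotient of $\mathbb Z^N$. Every surjection $\mathbb Z^N\to\mathbb Z^N$ is injective, so $\sigma\rho$ is an isomorphism.

Thus $\rho$ is injective, and $\sigma$ is injective on $\operatorname{im}\rho$. Since $\operatorname{im}\rho$ contains $R$, it equals $R$. Put $H_\theta=\rho^{-1}(R_\theta)$. This proves the additive statements and shows that $R$ is a subring of $H^*(U)$.

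**The product.** Let $u,v$ be as in the theorem. The degree of $b^\nu$ has the parity of $r_b(\psi)$, so
$$\rho(uv)=(-1)^{r_f(\theta)r_b(\psi)}\sum_{\eta,\nu}c_\eta d_\nu\;a^\eta b^\nu\,\lambda_\theta\lambda_\psi .$$
If $\pi(\theta),\pi(\psi)$ are dependent, this is zero by Lemma 1(b).

Otherwise $a^\eta b^\nu=(ab)^{\eta\vee\nu}$, and Lemma 1(a) replaces each factor $\lambda_{p,t}$ by $\lambda_{\kappa(p,t)}$. If $\kappa$ is not injective, a factor is repeated and the product is zero. If $\kappa$ is injective, sorting the factors gives $\operatorname{sgn}|\theta,\psi|\,\lambda_{\theta\vee\psi}$.

In this last case $\rho(uv)$ is the image under $\Phi_{\theta\vee\psi}$ of the right side of (2). Since $R$ is a subring, $\rho(uv)$ lies in $R\cap\operatorname{im}\Phi_{\theta\vee\psi}=R_{\theta\vee\psi}$. So $uv\in H_{\theta\vee\psi}$, and (2) holds.

Finally, take $a,b$ to be forest monomials, so that $ab\ne0$. Since $A$ and $\operatorname{Cp}(\theta\vee\psi)/\operatorname{BCp}(\theta\vee\psi)$ are free, the sum $\sum c_\eta d_\nu(\eta\vee\nu)$ itself lies in $\operatorname{BCp}(\theta\vee\psi)$. ∎

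## 6. The version for graphs

Let $\Gamma$ be a simple graph on $[n]$. Define $X_\Gamma\supset X$ by requiring $Gx_i\ne Gx_j$ only for the edges $ij$ of $\Gamma$. The bond lattice $L(\Gamma)$ consists of the partitions $I(T)$ with $T\subset E(\Gamma)$. Its Orlik–Solomon algebra $A(\Gamma)$ has an nbc basis as in (A1), using only the edges of $\Gamma$ [OT, Chapter 3].

**Corollary** [Ch, §§5.4, 5.7]. *The theorem holds for $X_\Gamma$, with the partition lattice replaced by $L(\Gamma)$ and $A$ replaced by $A(\Gamma)$.*

*Proof.* Order the edges of the complete graph so that those of $\Gamma$ come first. Every nbc set of $\Gamma$ is then nbc in the complete graph. So the natural ring map $A(\Gamma)\to A$ embeds each $A(\Gamma)_I$ as a direct summand of $A_I$. Keeping the same space $U$, we obtain a direct summand
$$R_\Gamma=\bigoplus_{\pi(\theta)\in L(\Gamma)}\Phi_\theta\bigl(A(\Gamma)_{\pi(\theta)}\otimes\operatorname{BCp}(\theta)\bigr)\subset H^*(U).$$

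The classes $e_{ij}^g$ with $ij\in E(\Gamma)$ are defined on $X_\Gamma$. Lemma 3 holds for $X_\Gamma$, since its proof uses only that the space is open, is $W$-invariant and contains $U$. The proof of Lemma 4, applied to the edges of $\Gamma$, shows that $H^*(X_\Gamma)$ can be generated by $\operatorname{rank}R_\Gamma$ elements. Section 5 now applies with $X_\Gamma$ and $R_\Gamma$ in place of $X$ and $R$. ∎
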